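\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Dehn twists on the boundary, orbifolds and signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McCullough proved that when a product of nontrivial Dehn twists about disjoint curves in the boundary of a compact orientable $3$--manifold extends over the manifold, each curve bounds a disk or cobounds an incompressible annulus with another of the curves. We give a short proof which uses no structure theory of $3$--manifolds. It attaches orbifold $2$--handles along the curves and computes the signature of a mapping torus.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a compact oriented $3$--manifold, and let $C_1,\ldots,C_n$ be disjoint, essential, pairwise nonisotopic simple closed curves in $\partial M$. Write $\tau_i$ for the right-handed Dehn twist about $C_i$. In the terminology of McCullough \cite{McC}, a homeomorphism $h$ of $M$ is \emph{Dehn twists on the boundary about} $C_1,\ldots,C_n$ if its restriction to $\partial M$ is isotopic to $\tau_1^{k_1}\cdots\tau_n^{k_n}$ with every $k_i$ nonzero. Our purpose is to give a short proof of the main theorem of \cite{McC}.

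\begin{theorem}\label{thm:main}
Suppose that a homeomorphism $h$ of $M$ is Dehn twists on the boundary about $C_1,\ldots,C_n$. Then every $C_i$ which does not bound a disk in $M$ cobounds an incompressible annulus in $M$ with some $C_j$, $j\neq i$.
\end{theorem}

The argument also determines the possible exponents $k_i$, and so yields the second theorem of \cite{McC}.

\begin{theorem}\label{thm:twists}
Under the same hypothesis, $h$ agrees on $\partial M$, up to isotopy, with a product of Dehn twists about disjoint embedded disks and annuli in $M$, all of whose boundary circles are isotopic to curves $C_i$.
\end{theorem}

The case of a handlebody is due to Oertel \cite{Oertel}. McCullough's proof doubles $M$ along the complement of the curves and uses slide homeomorphisms to pass to a prime summand. There it applies Johannson's theorem that twists about annuli and tori generate a subgroup of finite index in the mapping class group \cite{Johannson}. It then examines the possible annuli in the characteristic submanifold, and returns to $M$ by the generalized loop theorem.

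Of these steps we keep only a doubling. Attach a $2$--handle along each $C_i$, and make its cocore a cone arc of order $m_i\in\{2,4\}$. A bad sphere in this orbifold is just a disk in $M$ bounded by some $C_i$, or an annulus joining two curves with different orders. If there is no bad sphere, then the orbifold is covered by a manifold, and the vanishing of the signature of a mapping torus gives
\[
\sum_i k_i\Bigl(1-\frac1{m_i^2}\Bigr)=0 .
\]
If there were no disks, and no annulus joined $C_1$ to another curve, we could change $m_1$ alone and conclude that $k_1=0$. Reducible manifolds and compressible boundaries need no separate treatment, and the required surface appears already embedded in $M$.

For Theorem~\ref{thm:main} we quote only Atiyah's $L^2$--index theorem and standard properties of $L^2$--Betti numbers. The $3$--dimensional part is proved here in full, by a tower of double covers in the manner of Papakyriakopoulos \cite{Papa} and Shapiro and Whitehead \cite{SW}. The closest earlier work for that part is by Barnard \cite{Barnard}, who used such towers to prove a loop theorem for orbifolds whose cone orders are powers of~$2$. The statement we need, Lemma~\ref{lem:good}, is also a very special case of a corollary of the orbifold theorem \cite{BLP}, on which we do not rely.

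The $4$--dimensional part combines Hirzebruch's formula for branched covers \cite{Hirzebruch} with L\"uck's argument for the vanishing of the $L^2$--Betti numbers of mapping tori \cite{Lueck94}. The idea of restricting embedded surfaces by signatures of branched covers goes back to Rokhlin \cite{Rokhlin} and to Hsiang and Szczarba \cite{HS}, and $L^2$--signature invariants of surface homeomorphisms were studied by Cochran, Harvey and Horn \cite{CHH}. As far as we know, these methods have not been applied to McCullough's theorems before.

\section{Proof of Theorem \ref{thm:main}}

We pass freely between the topological, PL and smooth categories in dimension~$3$, and we may assume that $M$ is connected. If $F$ is a properly embedded disk or annulus, a \emph{Dehn twist about $F$} is supported in a product neighborhood $F\times[0,1]$ and rotates $F\times\{s\}$ through the angle $2\pi ks$, where $k\in\Z$. With suitable sign conventions, its restriction to $\partial M$ is $\tau_i^k$ when $\partial F=C_i$. When $\partial F=C_i\cup C_j$ the restriction is $\tau_i^k\tau_j^{-k}$, since the two ends of the neighborhood receive opposite boundary orientations.

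By a \emph{$3$--orbifold} we will mean a pair $(Y,L)$, where $Y$ is a compact connected oriented $3$--manifold and $L$ is a compact properly embedded $1$--manifold whose components $L_i$ carry \emph{weights} $m_i\in\{2,4,8,\ldots\}$. Points of $L$ are \emph{cone points}, and all other points have weight~$1$. With $\mu_i$ a meridian of $L_i$, put
\[
G(Y,L)=\pi_1(Y-L)/\langle\!\langle \mu_i^{m_i}\rangle\!\rangle .
\]
The orbifold is \emph{good} if each $\mu_i$ has order exactly $m_i$ in this group. In that case the corresponding regular cover of $Y-L$ completes to a manifold, on which $G(Y,L)$ acts properly with the orbifold as quotient. A \emph{bad sphere} is an embedded $2$--sphere in the interior of $Y$, transverse to $L$, that contains either exactly one cone point, or exactly two with different weights.

A connected double cover of $Y-L$ extends to a double cover $p\colon Y'\to Y$ branched along some of the components of $L$. We make $Y'$ an orbifold by lifting the weights, halving them over the branch set, and discarding components of weight~$1$.

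\begin{lemma}\label{lem:descent}
If $Y'$ contains a bad sphere, then so does $Y$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the covering involution. Among the bad spheres $S$ transverse to the fixed set and to $\sigma S$, choose one for which $S\cap\sigma S$ has the fewest circles. If there are no circles, then $p(S)$ is a bad sphere. Otherwise $\sigma S$ contains at least two innermost disks, and we take one, $D$, with at most one cone point in its interior. Its boundary $c$ cuts $S$ into disks $E_1$ and $E_2$. Let $S_i$ be the sphere $D\cup E_i$, with $D$ pushed slightly off $\sigma S$ toward $E_i$.

If $E_i\neq\sigma D$, then the pushed-off copy of $D$ misses its image under $\sigma$. Indeed, $D\cap\sigma D=c\cap\sigma c$, which is empty unless $\sigma c=c$, and in that case the two copies lie in opposite quadrants of $S\cup\sigma S$ along $c$. Hence $S_i\cap\sigma S_i\subset (S\cap\sigma S)-c$, and minimality gives
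\begin{equation}\label{eq:notbad}
\text{$S_i$ is not bad if $E_i\neq\sigma D$.}
\end{equation}
Note also that any cone point on $c$ is fixed by $\sigma$, because $S$ does not contain two cone points of equal weight.

Suppose that $\sigma c\neq c$. Then $c$ contains no fixed point, and so no cone point. Let $a\neq b$ be the weights on $S$ and $w$ the weight on $D$, writing $1$ for a missing cone point. The two spheres $S_i$ have weights $(w,a)$ and $(w,b)$, or else $(w,a,b)$ and $(w)$. Either way one of them is bad, contrary to~\eqref{eq:notbad}.

So $\sigma c=c$, and we may assume that $\sigma D=E_1$. The sphere $S_2$ misses the fixed set near $c$, since it misses $\sigma S_2$ there. Its weights are therefore those of the cone points of $S-c$, and by \eqref{eq:notbad} there are no such points. Thus all cone points of $S$ lie on $c$, and $\sigma$ reflects $c$, fixing two points of weights $a\neq b$. The interior of $D$ misses $\sigma D$ and contains no cone point. So $p(D)$ is an embedded sphere with exactly two cone points, of weights $2a$ and $2b$, and smoothing it gives a bad sphere in~$Y$.
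\end{proof}

\begin{lemma}\label{lem:good}
A $3$--orbifold $(Y,L)$ which contains no bad sphere is good.
\end{lemma}

\begin{proof}
Consider PL maps $f\colon S^2\to\operatorname{int}Y$ for which $f^{-1}(L)$ is a finite set, mapped injectively, and near each $x\in f^{-1}(L)$ the map is a branched cover, of degree $d(x)\geq1$, of a small disk transverse to $L$. Call $f$ \emph{bad} if $d(x)$ is a multiple of the weight of $f(x)$ for all but exactly one of these points. If $(Y,L)$ is not good, then some $\mu_i^d$ with $0<d<m_i$ is a product of conjugates of elements $\mu_j^{\pm m_j}$. This gives a map of a planar surface into the exterior of $L$, and capping off with distinct meridian disks produces a bad map. So it suffices to find a bad sphere in every orbifold which admits a bad map~$f$.

Choose fine triangulations making $f$ simplicial and $L$ a subcomplex. Keeping the triangulation of $S^2$ fixed, we use downward induction on the number of simplices of $f(S^2)$, which is at most the number in $S^2$. Replace $Y$ by a regular neighborhood of $f(S^2)$. Then $L$ is a nonempty union of short arcs, and $Y-L$ deformation retracts to $f(S^2)-L$.

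If $H_1(Y-L;\Z/2)=0$, then the boundary of the exterior of $L$ consists of spheres, so a meridian bounds a disk in that boundary. Adding a meridian disk and pushing into the interior gives a sphere which meets $L$ once.

Otherwise there is a double cover $Y'\to Y$ as above. The fundamental group of $S^2-f^{-1}(L)$ is generated by loops around the punctures other than the exceptional one, and these map to conjugates of even powers of meridians. So $f$ lifts to a map $f'\colon S^2\to Y'$. Over the branch set both the degrees and the weights are halved, so $f'$ is bad. The projection $f'(S^2)\to f(S^2)$ is not injective, or else the connected cover of $Y-L$ would have a section over $f(S^2)-L$. Hence $f'(S^2)$ has more simplices than $f(S^2)$. By induction $Y'$ contains a bad sphere, and Lemma~\ref{lem:descent} gives one in~$Y$.
\end{proof}

We now state the facts to be quoted. Let a discrete group $\Gamma$ act effectively, properly and cocompactly on an oriented Riemannian $4$--manifold $X$, by orientation-preserving isometries. Let $\mathcal H^+$ and $\mathcal H^-$ be the spaces of self-dual and anti-self-dual $L^2$ harmonic $2$--forms on $X$, and let $p_1$ be the first Pontryagin form. For the signature operator, the $L^2$--index theorem says that
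\begin{equation}\label{eq:index}
\int_{X/\Gamma}p_1=3\,(\dim_\Gamma\mathcal H^+-\dim_\Gamma\mathcal H^-).
\end{equation}
This is due to Atiyah \cite{Atiyah} for free actions; see \cite{Wang} for proper actions. The sum of the two dimensions is the $L^2$--Betti number $b_2^{(2)}(X;\Gamma)$ \cite{Dodziuk}. That number is multiplied by $q$ on passing to a subgroup of index $q$, and it is at most the number of orbits of $2$--cells in any proper $\Gamma$--CW complex which is $\Gamma$--homotopy equivalent to $X$ \cite[Section~6.5]{Lueck}.

\begin{lemma}\label{lem:signature}
Let $(W,K)$ be a closed good $3$--orbifold, where the component $K_i$ of $K$ has weight $m_i$. Let $g$ be an orientation-preserving diffeomorphism of $W$ which acts on positively oriented tubular neighborhoods $K_i\times D^2$ by $(s,z)\mapsto(s,r_i(s)z)$, where $r_i\colon K_i\to S^1$ has degree $k_i$. Then $\sum_i k_i(1-m_i^{-2})=0$.
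\end{lemma}

\begin{proof}
Let $Z$ be the mapping torus of $g$. It contains tori $T_i=K_i\times S^1$ whose normal bundles have clutching functions $r_i$, so for one choice of orientation of $Z$ we have $T_i\cdot T_i=k_i$ for all $i$. Let $\mathcal Z$ be the orbifold mapping torus, that is, $Z$ with cone order $m_i$ along $T_i$.

By goodness, the orbifold $(W,K)$ is the quotient of a manifold $\widetilde W$ by $G=G(W,K)$, and $g$ lifts to a diffeomorphism $\tilde g$ normalizing $G$. Thus $\mathcal Z=X/\Gamma$, where $X=\widetilde W\times\R$ and $\Gamma=G\rtimes\Z$. Give $\widetilde W$ an invariant triangulation, with $c_j$ orbits of $j$--simplices. With respect to the subgroup $G\rtimes q\Z$, the space $X$ is the doubly infinite mapping telescope of $\tilde g^q$. Replacing $\tilde g^q$ by an equivariant cellular approximation gives an equivalent complex with $c_1+c_2$ orbits of $2$--cells. So $q\,b_2^{(2)}(X;\Gamma)\leq c_1+c_2$ for every $q$, whence $b_2^{(2)}(X;\Gamma)=0$. By \eqref{eq:index}, $\int_{\mathcal Z}p_1=0$. The same argument with $K$ empty gives $\int_Zp_1=0$.

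It remains to compare the two integrals, which may be computed with any connections. This is Hirzebruch's calculation (compare \cite[Theorem~2.2]{AL}). On a tubular neighborhood of $T_i$, the tangent bundle of $Z$ is the sum of a trivial plane bundle and the pullback $\nu$ of the normal bundle. Give the first summand the trivial connection, and give $\nu$ a unitary connection for which the unit radial section is parallel outside a smaller tube. The Euler form of $\nu$ is then a Thom form $u$, so on this neighborhood $p_1=u^2$, with integral $T_i\cdot T_i=k_i$. Passing to $\mathcal Z$ replaces $\nu$ by its $m_i$th root and $u$ by $u/m_i$, and changes nothing outside the smaller tubes. Therefore
\[
0=\int_Zp_1-\int_{\mathcal Z}p_1=\sum_i k_i(1-m_i^{-2}).\qedhere
\]
\end{proof}

We can now prove Theorem~\ref{thm:main}. Form a graph $\Lambda$ whose vertices are the $C_i$ that do not bound disks in $M$, two of them being adjacent when they cobound an annulus. Such an annulus is incompressible, since a compression would produce disks. We will show that
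\begin{equation}\label{eq:balance}
\sum_{C_i\in I}k_i=0\quad\text{for every component $I$ of $\Lambda$.}
\end{equation}
Since the $k_i$ are nonzero, it follows that $\Lambda$ has no isolated vertex, which is the theorem.

After composing $h$ with twists about disks, we may discard the curves that bound disks. Form $Y$ by attaching a $2$--handle $[0,1]\times D^2$ to $M$ along each remaining $C_i$, and let $L$ be the union of the cocores $L_i=[0,1]\times\{0\}$. Isotope $h$ to a diffeomorphism which is the standard product of twists on a collar of $\partial M$, and extend it over the $i$th handle by
\[
(s,z)\mapsto(s,e^{2\pi\sqrt{-1}\,k_i\beta(s)}z),
\]
where $\beta$ is $0$ near $0$ and $1$ near $1$. The extension is the identity near $\partial Y$. Using the identity on a second copy of $Y$, we obtain a diffeomorphism $g$ of the double $(W,K)$ of $(Y,L)$, of the form considered in Lemma~\ref{lem:signature}.

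Fix a component $I$ and let $m$ be $2$ or $4$. Give $L_i$ weight $m$ if $C_i\in I$, and weight $2$ otherwise. A bad sphere in $(Y,L)$ could be isotoped to meet the handles in one or two disks $\{s\}\times D^2$. Its intersection with $M$ would then be a disk bounded by a vertex of $\Lambda$, or an annulus joining a vertex in $I$ to one outside $I$. Neither exists, so $(Y,L)$ is good by Lemma~\ref{lem:good}. Its double is also good, since folding gives a homomorphism $G(W,K)\to G(Y,L)$ that takes meridians to meridians. By Lemma~\ref{lem:signature},
\[
\Bigl(1-\frac1{m^2}\Bigr)\sum_{C_i\in I}k_i+\frac34\sum_{C_i\in\Lambda-I}k_i=0 .
\]
Subtracting the case $m=2$ from the case $m=4$ gives \eqref{eq:balance}.\qed

\section{Proof of Theorem \ref{thm:twists}}

In view of \eqref{eq:balance}, it remains to make the disks and annuli disjoint. As in \cite{McC}, this is done by cutting and pasting. All annuli below have boundary circles parallel to two distinct vertices of $\Lambda$, so by Dehn's lemma their cores are not contractible in $M$. Suppose that $F$ is a disk or such an annulus, transverse to a disjoint union $\mathcal S$ of such surfaces, with $\partial F\cap\partial\mathcal S=\emptyset$. A circle of $F\cap\mathcal S$ bounds a disk in $F$ exactly when it bounds one in $\mathcal S$. By surgering $F$ along innermost disks of $\mathcal S$, we can remove all such circles without changing $\partial F$.

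A family $\mathcal A$ of disjoint annuli determines a subgraph of $\Lambda$ containing all the vertices. Choose $\mathcal A$ so that this subgraph has as few components as possible. We claim that it has the same components as $\Lambda$. If not, some annulus $A$ joins two different components of the subgraph, and we may assume that $A$ meets $\mathcal A$ only in circles essential in both. Each of these circles, and each circle of $\partial A$, determines a component of the subgraph. So two consecutive circles on $A$ determine different components. Take the piece of $A$ between them, and extend each of its ends which lies on $\mathcal A$ out to $\partial M$, running parallel to $\mathcal A$. The result is an annulus disjoint from $\mathcal A$ that joins two components, contrary to the choice of $\mathcal A$.

On a connected graph, every integer vector with sum zero is an integer combination of the vectors $e_i-e_j$ given by the edges. So by \eqref{eq:balance}, some product of twists about the annuli of $\mathcal A$ restricts on $\partial M$ to $\prod_{C_i\in\Lambda}\tau_i^{k_i}$, up to isotopy. Each remaining $C_i$ bounds a disk, which the surgery above makes disjoint from $\mathcal A$ and from the disks already chosen. Twists about these disks supply the remaining factors.\qed

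\end{document}
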